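\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\Om{\Omega}
\def\C{\mathbb C^n}
\DeclareMathOperator{\re}{Re}
\begin{document}

\title{An elementary solution of a problem of Chirka}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
S.~Dinew and \.Z.~Dinew proved that a subharmonic function which is plurisubharmonic off a closed set of measure zero is plurisubharmonic everywhere. We give a short proof that uses only smoothing by convolution and calculus.
\end{abstract}

\maketitle

\section*{Introduction}
Suppose that a function $u$ is subharmonic in a domain $\Om\subseteq\C$ and is known to be plurisubharmonic away from a relatively closed set $E$. How small must $E$ be to force plurisubharmonicity in all of $\Om$? Chirka \cite{Ch} showed that one may take for $E$ a real $C^1$ hypersurface, and conjectured that it suffices for the $(2n-1)$-dimensional Hausdorff measure of $E$ to be locally finite. S.~Dinew and \.Z.~Dinew \cite{DD} confirmed this in a stronger form:

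\begin{theorem}[Main Result]\label{main}
Let $u$ be subharmonic in a domain $\Om\subseteq\C$ and plurisubharmonic in $\Om\setminus E$, where $E$ is closed in $\Om$ and has Lebesgue measure zero. Then $u$ is plurisubharmonic in $\Om$.
\end{theorem}

Their proof, which follows Caffarelli, Li, and Nirenberg \cite[Theorem 1.2]{CLN}, works with the nonsmooth function $u$ itself. Plurisubharmonicity is recast as a viscosity inequality, and a semicontinuous function is shown to touch its convex envelope on a set of positive measure. The latter step is the Alexandrov-Bakelman-Pucci estimate for viscosity supersolutions \cite[Theorem 3.2]{CC}. That estimate rests on the $C^{1,1}$ regularity of the envelope, and it has to be extended from continuous to semicontinuous functions.

The purpose of this note is to prove Theorem \ref{main} without any of these tools. The point is that one can smooth $u$ at the outset. Convolution may spoil plurisubharmonicity near $E$, and we have no bound for the Hessian there. But it preserves subharmonicity everywhere, and this does bound the Hessian at the only points that matter, namely those where it is negative semidefinite.

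The volume count for the gradient map used below is the classical one from Alexandrov's maximum principle for smooth functions, see \cite[Section 9.1]{GT}. Applying it to a sequence of convolutions is borrowed from the proof of Jensen's lemma in \cite[Lemma A.3]{CIL}, where the Hessian is controlled by semiconvexity. That a one-sided bound for the Laplacian is enough for removing null sets is the insight of \cite{CLN} and \cite{DD}.

\section{Proof of the main result}
We identify $\C$ with $\mathbb R^{2n}$ and write $\langle\cdot,\cdot\rangle$ for the real inner product, $D^2$ for the real Hessian, and $\lambda$ for the Lebesgue measure. Three textbook facts will be used.

\begin{enumerate}
\item[(A)] An upper semicontinuous function $u$ on $\Om$ is plurisubharmonic if and only if, for each closed disc $D\subset\Om$ in a complex line and each holomorphic polynomial $f$ on that line, the inequality $u\leq\re f$ holds on $D$ whenever it holds on the boundary circle (\cite{H}, Theorem 1.6.3 and Definition 2.6.1).

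\item[(B)] Let $u\not\equiv-\infty$ be subharmonic in $\Om$ and put $u_j:=u*\rho_{1/j}$, where $\rho_\varepsilon$ is the standard radial mollifier. Near any compact subset of $\Om$ the functions $u_j$, for $j$ large, are smooth and subharmonic and decrease pointwise to $u$. If $u$ is plurisubharmonic near a point, then so is $u_j$ for all large $j$ (\cite{K}, Theorems 2.5.5 and 2.9.2).

\item[(C)] If $F$ is a smooth map, not necessarily injective, from a neighborhood of a compact set $S\subset\mathbb R^{2n}$ to $\mathbb R^{2n}$, then $\lambda(F(S))\leq\int_S|\det DF|\,d\lambda$ (\cite{EG}, Section 3.3; see also Remark \ref{cubes}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $n\geq2$ and $u\not\equiv-\infty$. Write $z=(z_1,z')\in\mathbb C\times\mathbb C^{n-1}$. Suppose that $u$ is not plurisubharmonic, so that the condition in (A) fails for some $D$ and $f$. After a translation, a unitary map and a dilation, $D=\{|z_1|\leq1,\ z'=0\}$. Replacing $u$ by a positive multiple of $u-\re f(z_1)$, we arrange that
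$$u\leq0\ \text{ on }\ \{|z_1|=1,\ z'=0\},\qquad u(a)=3\ \text{ for some }\ a\in D.$$
None of these changes affects the hypotheses.

Choose $0<r\leq 1$ so that the cylinder $Q:=\{|z_1|\leq1,\ \Vert z'\Vert\leq r\}$ lies in $\Om$. Its diameter is less than $3$. As $k\to\infty$, the continuous functions $u_k+|z_1|^2-k\Vert z'\Vert^2$ decrease on $\partial Q$. Their limit is $u+1\leq1$ where $z'=0$, and $-\infty$ elsewhere. By compactness, one of them is less than $2$ on all of $\partial Q$. Fix such a $k$, put $M:=4nk$, and define
$$v_j:=u_j+|z_1|^2-k\Vert z'\Vert^2,\qquad j\geq k.$$
By (B) these functions are smooth near $Q$ and satisfy
\begin{equation}\label{three}
v_j<2\ \text{ on }\ \partial Q,\qquad v_j(a)\geq3,\qquad \Delta v_j\geq-M\ \text{ on }\ Q.
\end{equation}
We estimate in two ways the measure of the compact sets
$$S_j:=\{z\in Q:\ D^2v_j(z)\leq0\}.$$

Let $B$ be the ball $\{\Vert p\Vert\leq 1/3\}$ and take $p\in B$. By \eqref{three}, the function $v_j(z)-\langle p,z-a\rangle$ is less than $3$ on $\partial Q$ and at least $3$ at $a$. So its maximum over $Q$ is attained at an interior point, where $\nabla v_j=p$ and $D^2v_j\leq0$. This shows that $B\subseteq\nabla v_j(S_j)$. On $S_j$ the eigenvalues of $D^2v_j$ are nonpositive and their sum is at least $-M$, so each of them lies in $[-M,0]$. Hence (C) gives
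\begin{equation}\label{lower}
0<\lambda(B)\leq\int_{S_j}|\det D^2v_j|\,d\lambda\leq M^{2n}\lambda(S_j)\qquad\text{for all }\ j\geq k.
\end{equation}

On the other hand, let $z\in Q\setminus E$. For all large $j$ the function $u_j$ is plurisubharmonic near $z$. Then $\frac{\partial^2v_j}{\partial z_1\partial\bar z_1}(z)\geq1$, and so $z\notin S_j$. Since $\lambda(E)=0$, the indicator functions of the sets $S_j$ tend to zero almost everywhere on $Q$. By dominated convergence $\lambda(S_j)\to0$, which contradicts \eqref{lower}.
\end{proof}

\begin{remark}\label{cubes}
Even (C) is more than we need. It is enough to know that $\lambda(F(S))\leq C_nM^{2n}\lambda(S)$ when $\Vert DF\Vert\leq M$ on $S$, and this can be seen directly. Cover $S$ by those closed cubes of a grid of mesh $s$ that meet it. For small $s$ we have $\Vert DF\Vert\leq2M$ on these cubes, so $F$ maps each of them into a ball of radius $2M\sqrt{2n}\,s$. As $S$ is compact, the total volume of the cubes tends to $\lambda(S)$ when $s\to0$.
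\end{remark}

\begin{remark}
The set $E$ enters only in the last paragraph of the proof. In particular the argument covers the variant, noted in \cite{DD}, in which $E$ is an arbitrary null set and $u$ is plurisubharmonic near each point of $\Om\setminus E$. In fact it shows that a subharmonic function $u\not\equiv-\infty$ is plurisubharmonic as soon as, for each $T\in\C$,
$$\liminf_{\varepsilon\to0^+}\sum_{l,m=1}^n\frac{\partial^2(u*\rho_\varepsilon)}{\partial z_l\partial\bar z_m}(z)\,T_l\bar T_m\geq0\qquad\text{for almost every }\ z\in\Om.$$
Indeed, this condition survives our normalizations, and it gives $\frac{\partial^2v_j}{\partial z_1\partial\bar z_1}(z)>0$ for almost every $z\in Q$ and all $j\geq j(z)$.
\end{remark}

\end{document}
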